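\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\h}{\mathsf H}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Total Number of Favorite Sites of Simple Random Walk\\
in Two and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha(n)$ be the number of different sites that have been a most visited
site of simple random walk on $\z^d$ at some time up to $n$. For $d=2$ we prove
that $\alpha(n)/\log n\to2$ almost surely, where the previously recorded bound was
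$O((\log n)^2)$. We also show that the final records of the favorite sites form,
on the square-root scale, an asymptotically Poisson process. For $d\ge3$ we
express the almost sure limit of $\alpha(n)/\log n$ through the escape
probability. This answers, for all $d\ge2$, the question of Erd\H{o}s and
R\'ev\'esz on the limit behavior of $\alpha(n)$.
\end{abstract}

\section{Introduction}

Let $(S_n)_{n\ge0}$ be simple random walk on $\z^d$ started at the origin, and put
\[
\xi(x,n)=\#\{0\le j\le n:S_j=x\},\qquad \xi^*(n)=\max_x\xi(x,n),\qquad
\K(n)=\{x:\xi(x,n)=\xi^*(n)\}.
\]
The elements of $\K(n)$ are the \emph{favorite sites} at time $n$.

The size of the record $\xi^*(n)$ has a long history. Erd\H{o}s and Taylor
\cite{ET} found its asymptotics for $d\ge3$ and its order for $d=2$. Dembo, Peres,
Rosen and Zeitouni \cite{DPRZ} proved that $\xi^*(n)\sim(\log n)^2/\pi$ almost
surely in the plane. Other proofs and extensions are in \cite{Ro,BR,Je}, and large
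deviations for $d\ge3$ are studied in \cite{LZ}.

It is also known how many sites can hold the record at once. For $d=1$ one has
$\limsup_n\#\K(n)=3$ almost surely, by T\'oth \cite{To} and Ding and Shen
\cite{DS}. For $d\ge3$ the upper limit is infinite \cite{ER91}. Hao, Li, Okada and
Zheng \cite{HLOZ} showed that it equals $3$ for $d=2$, and found the exact growth
rate for $d\ge3$. We refer to \cite{BG,LS} for the location of the favorite sites
and to \cite{ST,Ok} for surveys.

This paper concerns a different count, which \cite{HLOZ} does not consider. Let
\[
\alpha(n):=\#\bigcup_{k\le n}\K(k)
\]
be the number of sites that have \emph{ever} been a favorite by time $n$. Among
the problems of Erd\H{o}s and R\'ev\'esz on favorite sites (see
\cite{ER84,ER87,Re}) is the following:
\begin{equation}\label{question}
\text{What is the limit behavior of $\alpha(n)$?}
\end{equation}
They first asked this on the line, and guessed that $\alpha(n)$ is at most a power
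of $\log n$. The planar form of the guess is Problem 1166 in \cite{Bl}. It is true,
because by \cite{HLOZ} each large value of $\xi^*$ is shared by at most three
favorites, so that $\alpha(n)=O((\log n)^2)$. The estimates of \cite{HLOZ} bound
the cost of an additional favorite with local time $m$ by roughly $m^{-1/3}$, which
points to an exponent near $4/3$ in place of $2$. To our knowledge the true order
of $\alpha(n)$ in the plane has not been determined.

\subsection{Main results}

We answer \eqref{question} for every $d\ge2$. The planar case is the main one.

\begin{thm}[$d=2$]\label{thm2}
Almost surely,
\[
\lim_{n\to\infty}\frac{\alpha(n)}{\log n}=2 .
\]
More precisely, $\alpha(n)=2\log n+O\big((\log n)^{1-c}\big)$ almost surely, with
$c=1/250$.
\end{thm}

If $x$ is ever a favorite, its \emph{final record} is
$\lambda(x):=\sup\{\xi(x,n):x\in\K(n)\}$. It is almost surely finite, since the
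planar favorite sites are transient \cite{DPRZ}.

\begin{thm}[$d=2$]\label{thmP}
As $s\to\infty$, the point process
\[
\Pi_s:=\sum_{x\in\bigcup_n\K(n)}\delta_{\sqrt{\pi\lambda(x)}-s}
\]
converges in law, in the vague topology, to a Poisson process on $\mathbb R$ of
intensity $2$.
\end{thm}

Thus, around time $n$, the final records increase by nearly independent
exponential amounts with mean $(\log n)/\pi$.

\begin{thm}[$d\ge3$]\label{thm3}
Let $\gamma_d$ be the probability that the walk never returns to the origin. Almost
surely,
\[
\lim_{n\to\infty}\frac{\alpha(n)}{\log n}
=\frac{\gamma_d}{(1-\gamma_d)\log\frac1{1-\gamma_d}} .
\]
\end{thm}

Both planar theorems come from one estimate. Let $\V_m$ be the set of sites that
are a favorite at some time when $\xi^*=m$. We call them the \emph{favorites at
level $m$}.

\begin{pro}[$d=2$]\label{block}
With $\ell=\sqrt{\pi m}$ and $K=\lfloor\ell^{0.66}\rfloor$, as $m\to\infty$,
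\[
\e\Big[\#\bigcup_{k=m}^{m+K}\V_k\Big]
=1+\frac{\pi K}{\ell}\big(1+O(\ell^{-1/200})\big).
\]
\end{pro}

\subsection{Sketch of the proof}

Consider $d=2$. Following \cite{HLOZ}, we use the level $m$ as the clock. Level $m$
is reached at time about $e^{\ell}$, where $\ell=\sqrt{\pi m}$. With probability
about $\pi/\ell$, the next excursion from the leading site lasts much longer than
$e^\ell$, and that site is then out of the race for good. Summing $\pi/\ell$ over
the levels gives $2\ell\approx2\log n$. This is the lower bound.

For the upper bound we must show that other ways of producing a favorite are
negligible. Counting ties is not the right tool. Two nearby sites can exchange the
lead many times, and such ties are expected to be as frequent as long excursions.
We therefore count sites, over a whole block of $K$ levels.

The key idea comes from \cite{HLOZ}. Two-step excursions can be added at a site
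without disturbing the rest of the path. The cost of doing so is small once one
knows that every site of high local time has a typical proportion of them
(``balancedness''), and this limits the number of near-favorite sites. We keep this
scheme, but insert excursions of all sizes. The conditional independence on dominoes
used in \cite{HLOZ} is replaced by the classical exchangeability of the excursions
from one site. The result is an insertion inequality, Lemma \ref{insert}. It says
that inserting an excursion confined to radius $e^j$ costs a factor of at most
\[
1+\frac\pi\ell+O\Big(\frac1\ell\sqrt{\frac bj}\Big)+\text{smaller terms},
\qquad b=\ell^{0.61}.
\]
The value of $b$ comes from the lower deviation bound for $\xi^*$ in \cite{HLOZ}.

Now suppose that $x$ is a favorite somewhere in the block. At its $m$-th visit, $x$
trails every site by at most $K$. It trails a site at distance $e^j$ by not much
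more than $\sqrt{Kj}$, the fluctuation of the difference of the two local times.
Inserting slightly more than $\sqrt{Kj}$ excursions at each dyadic scale $j\le J$,
and $K+1$ further ones at scale $J$, makes $x$ the sole leader at a prescribed
level. There is only one such leader, so the expected number of sites $x$ is at
most the total cost of the insertions. When $b\ll J\ll K$, this cost is
$1+(1+o(1))\pi K/\ell$, which matches the lower bound.

Summing over pairs (site, number of visits) goes back to \cite{TW,To}. Comparing a
local time profile with perturbed profiles is also central in \cite{DS}.

For $d\ge3$, two thick points are never visited in quick succession \cite{HLOZ}.
Each visit to a favorite is then almost a coin toss: either the record rises, or
the site is abandoned.

\begin{rem}
We leave the following questions aside.
\begin{enumerate}
\item The exponent $c$ in Theorem \ref{thm2} has not been optimized. What is the
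second-order term of $\alpha(n)$, and is there a central limit theorem?
\item Is the constant $2$ the same for all planar walks with mean zero and finite
variance? Our argument would need an analogue of Lemma \ref{lower} for them.
\item The method does not address $d=1$.
\end{enumerate}
\end{rem}

\subsection{Organization and conventions}

Section \ref{s2} collects the results that we quote and sets up the excursion
notation. Theorem \ref{thm3} is proved in Section \ref{s3}. Proposition \ref{block}
and Theorems \ref{thm2} and \ref{thmP} are proved in Section \ref{s4}.

The letters $c,C$ denote positive constants that depend only on $d$ and may vary
between occurrences. The norm $|\cdot|$ on $\z^d$ is Euclidean, and $(\F_n)$ is the
filtration of the walk.

\section{Preliminaries}\label{s2}

Let $\tau_m(x)$ be the time of the $m$-th visit to $x$, and let
\[
T_m:=\min_x\tau_m(x),\qquad L_m:=S_{T_m}.
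\]
Then $\V_m=\{x:\tau_m(x)<T_{m+1}\}$, and $L_m\in\V_m$. If $\xi^*(n)=M$, then
\begin{equation}\label{sandwich}
\#\bigcup_{m<M}\V_m\le\alpha(n)\le\#\bigcup_{m\le M}\V_m .
\end{equation}

Write $\h_z=\inf\{n\ge1:S_n=z\}$ and $D_j=\{z\in\z^2:|z|<e^j\}$. The following
estimates are standard; see \cite[(2.5)]{ET} and \cite[Section 1.6]{La}.

\begin{lem}[$d=2$]\label{hit}
For $n\ge2$,
\begin{equation}\label{return}
\p(\h_0>n)=\frac{\pi}{\log n}+O\big((\log n)^{-2}\big).
\end{equation}
For $j\ge1$, the probability of leaving $D_j$ before $\h_0$ lies between $c/j$ and
$C/j$. For $z\in D_j\setminus\{0\}$ we have $\p(\h_z<\h_0)\ge c/j$.
\end{lem}

The only deep input for $d=2$ is the next bound.

\begin{lem}[$d=2$; {\cite[Proposition 1.3]{HLOZ}}]\label{lower}
For every $\delta>0$ there is $C_\delta$ such that, for all $n\ge2$,
\[
\p\Big(\xi^*(n)<\frac1\pi(\log n)^2-(\log n)^{8/5+\delta}\Big)
\le C_\delta\exp\big(-e^{(\log n)^{3/5}}\big).
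\]
\end{lem}

We use it with $\delta=1/200$. One consequence is that, almost surely,
\begin{equation}\label{clock}
\sqrt{\pi\xi^*(n)}=\log n+O\big((\log n)^{0.61}\big).
\end{equation}
The lower bound follows from Lemma \ref{lower} and Borel--Cantelli. For the upper
bound, let $a$ be an integer and $k=\lceil(a+a^{0.61})^2/\pi\rceil$. A union bound
over the visited sites and \eqref{return} give
\[
\p\big(\xi^*(\lfloor e^a\rfloor)\ge k\big)\le(e^a+1)\,\p(\h_0\le e^a)^{k-1}
\le C\exp(-2a^{0.61}).
\]
This is summable in $a$, and $\xi^*$ is nondecreasing.

\begin{lem}[$d\ge3$]\label{trans}
Let $a_d=-1/\log(1-\gamma_d)$.
\begin{enumerate}
\item[(i)] Almost surely, $\xi^*(n)/\log n\to a_d$.
\item[(ii)] There is $\varepsilon>0$ such that, almost surely for all large $n$,
there are no times $1\le i<j\le n$ with $j-i\le a_d\log n$, $S_i\ne S_j$ and
$\min\{\xi(S_i,n),\xi(S_j,n)\}\ge(1-\varepsilon)a_d\log n$.
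\item[(iii)] For $v\ge0$, $\p(S_n=0\text{ for some }n>v)\le C(v+1)^{-1/2}$.
\end{enumerate}
\end{lem}

Part (i) is \cite[Theorem 13]{ET}. Part (ii) is \cite[Lemma 3.2]{HLOZ}. It is
stated there for times $i,j$ between which neither site is visited, and the general
case reduces to this by shrinking $[i,j]$. Part (iii) follows from
$\p(S_n=0)\le Cn^{-d/2}$.

\subsection{Excursions and histories}

Let $d=2$. An \emph{excursion} is a nearest-neighbor path $\eta$ of positive length
$|\eta|$ that starts and ends at $0$ and avoids $0$ in between. By recurrence,
$\nu(\eta):=4^{-|\eta|}$ is a probability measure on excursions. For $z\ne0$, let
$N_z(\eta)$ be the number of visits of $\eta$ to $z$. Let $A_j$ be the set of
excursions that stay in $D_j$. For $j\ge1$,
\begin{equation}\label{nuA}
\nu(A_j)\ge1/4,\qquad c/j\le\nu(A_j^{\rm c})\le C/j ,
\end{equation}
because $A_j$ contains the four two-step excursions, each of mass $1/16$.

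\begin{lem}\label{mgf}
Let $j\ge1$, $z\in D_j\setminus\{0\}$ and $0\le t\le c/j$. If $\eta$ has law $\nu$,
then
\[
\e\exp\big(\pm t(N_z(\eta)-1)\big)\le\exp(Ct^2j).
\]
The bound with the plus sign also holds if $\eta$ has law $\nu(\cdot\mid A_i)$, for
any $i\ge1$.
\end{lem}

\begin{proof}
Put $r=\p(\h_z<\h_0)\ge c/j$. By symmetry and the strong Markov property,
$\nu(N_z=k)=r^2(1-r)^{k-1}$ for $k\ge1$. So $N_z$ has mean $1$ under $\nu$. For
$t\le r/2$, the variable $W=N_z-1$ satisfies $\e[W^2e^{t|W|}]\le C/r\le Cj$. By
\eqref{nuA}, the same bound holds under $\nu(\cdot\mid A_i)$, with $4C$ in place of
$C$. Since $e^u\le1+u+u^2e^{|u|}$, it remains to show that $N_z$ has mean at most
$1$ under $\nu(\cdot\mid A_i)$.

We may assume that $z\in D_i$. Let $h(w)$ be the probability that the walk from $w$
hits $0$ before leaving $D_i$. Cut an excursion at one of its visits to $z$ and
reverse the first piece. This gives
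\[
\sum_{\eta\in A_i}\nu(\eta)N_z(\eta)=h(z)^2 .
\]
By symmetry, $h$ equals $\nu(A_i)$ at each neighbor of $0$. A path from $z$ to $0$
passes through one of these neighbors, so $h(z)\le\nu(A_i)$. The conditional mean
is therefore at most $\nu(A_i)\le1$.
\end{proof}

A \emph{$k$-history} is a finite nearest-neighbor path $\omega$ from the origin
that visits its endpoint exactly $k$ times. We call the endpoint $x$ its
\emph{center}, and write $\xi_\omega(z)$ for the number of visits of $\omega$ to
$x+z$. Let $\mu_k$ be the measure giving $\omega$ mass $4^{-|\omega|}$. For
$f\ge0$,
\begin{equation}\label{palm}
\sum_\omega\mu_k(\omega)f(\omega)=\e\sum_{x\in\z^2}f\big(S_{[0,\tau_k(x)]}\big).
\end{equation}

A $k$-history consists of an initial piece, which ends at the first visit to the
center, followed by $k-1$ translated excursions. Its mass is the product of the
masses of these pieces. Hence \emph{permuting the excursions preserves both $\mu_k$
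and the profile $\xi_\omega$}.

Call a $k$-history \emph{leading} if $\xi_\omega(z)<k$ for all $z\ne0$. The only
site $x$ for which $S_{[0,\tau_k(x)]}$ is leading is $L_k$. Therefore
\begin{equation}\label{leading}
\sum_{\omega\text{ leading}}\mu_k(\omega)f(\omega)=\e f\big(S_{[0,T_k]}\big).
\end{equation}

\section{The total number of favorite sites for $d\ge3$}\label{s3}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\sigma_1<\sigma_2<\cdots$ be the times $n$ at which $S_n\in\K(n)$. Put
\[
x_i=S_{\sigma_i},\qquad m_i=\xi^*(\sigma_i),\qquad v_i=\lfloor m_i/2\rfloor .
\]
For $\sigma_I\le n<\sigma_{I+1}$ we have $\xi^*(n)=m_I$ and
$\alpha(n)=\#\{x_1,\dots,x_I\}$. Define the indicators
\begin{align*}
P_i&=1\{\sigma_{i+1}\le\sigma_i+v_i,\ x_{i+1}=x_i\},\\
Q_i&=1\{\sigma_{i+1}\le\sigma_i+v_i,\ x_{i+1}\ne x_i\},\\
U_i&=1\{S_n=x_i\text{ for some }n>\sigma_i+v_i\}.
\end{align*}
At its first return to $x_i$ after $\sigma_i$, the walk is at a favorite, unless
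another site has overtaken $x_i$ in the meantime. In both cases $\sigma_{i+1}$ is
no later than this return. Hence
\begin{equation}\label{PQ}
P_i\le1\{\text{the walk returns to $x_i$ during }(\sigma_i,\sigma_i+v_i]\}
\le P_i+Q_i .
\end{equation}

Parts (i) and (ii) of Lemma \ref{trans}, applied at $n=\sigma_{i+1}$, show that
almost surely $Q_i=0$ for all large $i$. Both $P_i$ and $Q_i$ are
$\F_{\sigma_{i+1}}$-measurable. L\'evy's conditional Borel--Cantelli lemma gives
$\sum_i\e[Q_i\mid\F_{\sigma_i}]<\infty$. Since $v_i\to\infty$, \eqref{PQ} yields
$\e[P_i\mid\F_{\sigma_i}]\to1-\gamma_d$. By the strong law for bounded martingale
differences,
\begin{equation}\label{sumP}
\sum_{i\le I}P_i=(1-\gamma_d)I+o(I)\qquad\text{a.s.}
\end{equation}

If $P_i=1$, then $m_{i+1}=m_i+1$. So $m_i\ge ci$ for all large $i$, with
$c=(1-\gamma_d)/2$. By Lemma \ref{trans}(iii), the series
$\sum_ii^{-1}U_i1\{m_i\ge ci\}$ has finite mean. Kronecker's lemma now gives
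$\sum_{i\le I}U_i=o(I)$ almost surely.

We count each site at its last appearance in the list $x_1,\dots,x_I$. If $i<I$ and
$P_i=1$, then $i$ is not a last appearance. If $P_i=Q_i=U_i=0$, then $x_i$ is never
visited again, so $i$ is one. Thus
\[
\#\{x_1,\dots,x_I\}=\gamma_dI+o(I).
\]

Next, every increase of the record after $\sigma_1$ takes place at the first return
to $x_j$ after $\sigma_j$, for some $j$. Different increases correspond to
different $j$. For such a $j$, \eqref{PQ} shows that $P_j+Q_j+U_j\ge1$. Therefore
\[
\sum_{i<I}P_i\le m_I-m_1\le\sum_{i<I}(P_i+Q_i+U_i),
\]
and $m_I=(1-\gamma_d)I+o(I)$ by \eqref{sumP}. Hence
$\alpha(n)/\xi^*(n)\to\gamma_d/(1-\gamma_d)$, and Lemma \ref{trans}(i) finishes the
proof.
\end{proof}

\section{The total number of favorite sites for $d=2$}\label{s4}

In Sections \ref{s41}--\ref{s44}, $m$ is a large integer and
\[
\ell=\sqrt{\pi m},\qquad b=\ell^{0.61},\qquad K=\lfloor\ell^{0.66}\rfloor,\qquad
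\psi=e^{\ell+b},\qquad q=\nu(|\eta|>\psi).
\]
We let $J$ be the largest power of two not exceeding $\ell^{0.62}$. By
\eqref{return},
\begin{equation}\label{q}
q=\frac{\pi}{\ell+b}+O(\ell^{-2})=\frac\pi\ell\big(1+O(\ell^{-0.39})\big).
\end{equation}

If $n\ge\psi$ and $t=\log n$, then $t-\ell\ge t^{0.61}/2$. Consequently
\[
t^2/\pi-m\ge t^{1.61}/(2\pi)>t^{1.605}+2t^{3/2}.
\]
Lemma \ref{lower} therefore gives
\begin{equation}\label{late}
\sum_{n\ge\psi}\p\big(\xi^*(n)\le m+2(\log n)^{3/2}\big)\le e^{-\ell}.
\end{equation}

We study three quantities attached to the block of levels $[m,m+K]$:
\[
X=\#\bigcup_{k=m}^{m+K}\V_k-1,\qquad
Y=\#\{x:m\le\lambda(x)<m+K\},\qquad
Z=1\{L_{m+K}\ne L_m\}.
\]
Clearly $Z\le X$. Also $Y\le X$, since $L_{m+K}$ belongs to the union and is not
counted by $Y$.

\subsection{The lower bound in Proposition \ref{block}}\label{s41}

Let $H$ be the event that one of the first $K$ excursions from $L_m$ after time
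$T_m$ has length greater than $\psi$. By the strong Markov property and \eqref{q},
\begin{equation}\label{H}
\p(H\mid\F_{T_m})=1-(1-q)^K=\frac{\pi K}\ell\big(1+O(\ell^{-1/3})\big).
\end{equation}

\begin{lem}\label{retire}
There is an event $G$ with $\p(G^{\rm c})\le e^{-c\sqrt\ell}$ such that
$1_{H\cap G}\le\min\{Y,Z\}$.
\end{lem}

\begin{proof}
Let $G$ be the event that, for all $n\ge\psi$,
\begin{itemize}
\item $\xi^*(n)>m+2(\log n)^{3/2}$, and
\item the walk visits $L_m$ at most $2(\log n)^{3/2}$ times during $(T_m,T_m+n]$.
\end{itemize}
The first requirement is controlled by \eqref{late}. Suppose the second fails for
some $n\in[e^a,e^{a+1})$, where $a$ is an integer. Then the first
$\lceil a^{3/2}\rceil$ excursions from $L_m$ after $T_m$ all have length at most
$e^{a+1}$. By \eqref{return}, this has probability at most $e^{-c\sqrt a}$. Summing
over $a\ge\lfloor\log\psi\rfloor$ bounds $\p(G^{\rm c})$.

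On $G$, the site $L_m$ is not a favorite at any time $n\ge\psi$. On $H$, we have
$\tau_{m+K}(L_m)>\psi$. Hence $m\le\lambda(L_m)<m+K$ on $H\cap G$, which gives
$Y\ge1$ and $Z=1$.
\end{proof}

Since $X\ge Z$, Lemma \ref{retire} and \eqref{H} prove the lower bound in
Proposition \ref{block}.

\subsection{Preliminaries for the upper bound: insertion of excursions}\label{s42}

By a \emph{type} we mean one of the sets $A_1,A_2,A_4,\dots,A_J$, or one of the
four sets consisting of a single two-step excursion. There are $O(\log\ell)$ types.
Each type $A$ satisfies $\nu(A)\ge1/16$ and $\nu(A^{\rm c})\ge c/J$. Put
\[
p(A):=\frac{\nu(A)}{1-q}+\frac{10}{\ell}\sqrt{b\,\nu(A^{\rm c})}.
\]
Let $n_A(\omega)$ be the number of excursions of the history $\omega$ that belong
to $A$. A $k$-history is \emph{balanced} if $n_A(\omega)\le(k-1)p(A)$ for every
type $A$. The next lemma extends the balancedness of \cite[Section 4.3]{HLOZ} from
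two-step excursions to all types.

\begin{lem}\label{balance}
If $|k-m|\le\ell^{1.3}$, then
\[
\mu_k\Big(\omega\text{ is not balanced},\ \max_z\xi_\omega(z)\le m+\ell^{3/2}\Big)
\le e^{-b}.
\]
\end{lem}

\begin{proof}
First consider histories longer than $\psi$. By \eqref{palm}, their contribution is
at most the expected number of times $n>\psi$ with $\xi^*(n)\le m+\ell^{3/2}$. By
\eqref{late}, this is at most $e^{-\ell}$.

In a history of length at most $\psi$, every piece has length at most $\psi$. The
initial pieces of length at most $\psi$ have total mass at most $\psi+1$, because
this mass is the expected number of sites visited by time $\psi$. So the histories
whose pieces all have length at most $\psi$ have total mass at most
\[
(\psi+1)(1-q)^{k-1}\le2\exp\big(\ell+b-(\ell-b-C\ell^{0.3})\big)\le e^{3b},
\]
where we used \eqref{q}.

Normalize $\mu_k$ on this set. The excursions are then independent, with law
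$\nu(\cdot\mid|\eta|\le\psi)$. For a type $A$, the count $n_A$ is binomial. Its mean
is at most $(k-1)\nu(A)/(1-q)$, and its variance is at most
$v:=2(k-1)\nu(A^{\rm c})$. The excess allowed by $p(A)$ is
\[
u:=10(k-1)\sqrt{b\,\nu(A^{\rm c})}/\ell ,
\]
and $u/v\le C\sqrt{bJ}/\ell\to0$. By Bernstein's inequality, the probability that
$n_A>(k-1)p(A)$ is at most
\[
\exp\Big(-\frac{u^2}{2v+2u/3}\Big)\le\exp\Big(-\frac{20(k-1)b}{\ell^2}\Big)
\le e^{-5b}.
\]
Summing over the types, the mass in the statement is at most
$e^{-\ell}+Ce^{-2b}\log\ell\le e^{-b}$.
\end{proof}

Let $B_1,\dots,B_R$ be a list of types, with repetitions allowed. Given a
$k$-history $\omega$, form the random $(k+R)$-history $\omega^+$ by appending
independent excursions $\eta_1,\dots,\eta_R$ at the center, where $\eta_i$ has law
$\nu(\cdot\mid B_i)$.

\begin{lem}[Insertion inequality]\label{insert}
Let $|k-m|\le\ell^{1.3}$, and let $f\ge0$ be a function of a history that depends
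only on its profile. Then
\[
\sum_{\omega\text{ balanced}}\mu_k(\omega)\,
\e\big[f(\omega^+)\,;\ \omega^+\text{ is leading}\big]
\le e^{\Gamma}\,\e f\big(S_{[0,T_{k+R}]}\big),
\]
where
\begin{equation}\label{Gamma}
\Gamma=Rq+\frac{CR^2}{\ell^2}
+\frac{C\sqrt b}{\ell}\sum_{i=1}^R\sqrt{\nu(B_i^{\rm c})}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal E$ be the set of leading $(k+R)$-histories with
$n_A\le(k-1)p(A)+R$ for every type $A$. If $\omega$ is balanced and $\omega^+$ is
leading, then $\omega^+\in\mathcal E$. The map
$(\omega,\eta_1,\dots,\eta_R)\mapsto\omega^+$ is injective, and
$\mu_{k+R}(\omega^+)=\mu_k(\omega)\prod_i\nu(\eta_i)$. So the left side is at most
\[
\prod_{i=1}^R\frac1{\nu(B_i)}\sum_{\omega'\in\mathcal E}\mu_{k+R}(\omega')f(\omega')
\,1\{\text{the last $R$ excursions of $\omega'$ lie in }B_1,\dots,B_R,
\text{ in order}\}.
\]

The set $\mathcal E$, the function $f$ and the measure $\mu_{k+R}$ are invariant
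under permutations of the $k-1+R$ excursions. We may therefore replace the
indicator by its average over a uniform permutation. Reveal the last $R$ positions
one at a time. At each step at least $k-1$ excursions remain, and at most
$n_{B_i}(\omega')$ of them belong to $B_i$. On $\mathcal E$ the average is thus at
most $\prod_i\big(p(B_i)+R/(k-1)\big)$. By \eqref{leading}, the left side is at most
\[
\prod_{i=1}^R\frac{p(B_i)+R/(k-1)}{\nu(B_i)}\cdot\e f\big(S_{[0,T_{k+R}]}\big).
\]
Since $\nu(B_i)\ge1/16$ and $q\le C/\ell$, the $i$-th factor is at most
$1+q+CR/\ell^2+C\sqrt{b\,\nu(B_i^{\rm c})}/\ell$. This gives \eqref{Gamma}.
\end{proof}

\subsection{Preliminaries for the upper bound: near-favorite sites}\label{s43}

We first apply Lemma \ref{insert} with two-step excursions only. Let
$1\le g\le\ell^{1.3}$ be an integer, and append $g$ two-step excursions in each of
the four directions. The center gains $4g$ visits, each neighbor gains $g$, and no
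other site is affected. Hence
\begin{equation}\label{twostep}
\max_z\xi_\omega(z)\le k+g\quad\Longrightarrow\quad\omega^+\text{ is leading}.
\end{equation}
For this list, $R=4g$, and $\sqrt b/\ell=\ell^{-0.695}$ gives
\begin{equation}\label{twocost}
\Gamma\le Cg\,\ell^{-0.695}.
\end{equation}

\begin{lem}\label{near}
If $|k-m|\le\ell^{1.3}$ and $1\le g\le\ell^{1.3}$, then
\[
\mu_k\Big(\max_z\xi_\omega(z)\le k+g\Big)\le2\exp\big(Cg\,\ell^{-0.695}\big).
\]
\end{lem}

\begin{proof}
For balanced histories, use \eqref{twostep}, \eqref{twocost} and Lemma \ref{insert}
with $f=1$. For the others, use Lemma \ref{balance}.
\end{proof}

Let $\mathcal N$ be the set of balanced $m$-histories with
$\max_z\xi_\omega(z)\le m+K$. For any history $\omega$, define
\[
\Phi(\omega):=\sum_{z\in D_J}\exp\Big(\frac{\xi_\omega(z)-m}{K}\Big).
\]
This is a weighted count of the competitors near the center.

\begin{lem}\label{Phi}
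We have $\mu_m(\mathcal N)\le C$ and
$\sum_{\omega\in\mathcal N}\mu_m(\omega)\Phi(\omega)\le CK$.
\end{lem}

\begin{proof}
Since $K\ell^{-0.695}\le1$, the first bound follows from Lemma \ref{near}.

For the second, put $m'=m+4K$. Appending excursions can only increase $\Phi$. So
\eqref{twostep}, \eqref{twocost} and Lemma \ref{insert}, with $g=K$ and $f=\Phi$,
give
\[
\sum_{\omega\in\mathcal N}\mu_m(\omega)\Phi(\omega)
\le C\,\e\Phi\big(S_{[0,T_{m'}]}\big).
\]

Let $1\le g\le\ell^{1.3}$. If $\xi(x,T_{m'})=m'-g$, then no local time exceeds $m'$
at time $\tau_{m'-g}(x)$. By \eqref{palm} and Lemma \ref{near} with $k=m'-g$, the
expected number of such sites $x$ is at most $2\exp(Cg\ell^{-0.695})$. For $g=0$
there is exactly one such site. For $g>\ell^{1.3}$ we use only that
$\#D_J\le Ce^{2J}$. Altogether,
\[
\e\Phi\big(S_{[0,T_{m'}]}\big)
\le C\sum_{g\ge0}\exp\Big(Cg\ell^{-0.695}-\frac gK\Big)
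+C\exp\Big(2J-\frac{\ell^{1.3}}K\Big).
\]
We have $1/K\ge\ell^{-0.66}$, $\ell^{1.3}/K\ge\ell^{0.64}$ and $J\le\ell^{0.62}$.
The right side is therefore at most $CK$.
\end{proof}

\subsection{The upper bound in Proposition \ref{block}}\label{s44}

For $j\in\{1,2,4,\dots,J\}$, put
\[
t_j=(Kj)^{-1/2},\qquad r_j=\big\lceil\ell^{0.01}\sqrt{Kj}\,\big\rceil .
\]
Then $t_jr_j\ge\ell^{0.01}$ and $t_j\ge1/K$. Also $jt_j\le\sqrt{J/K}\to0$, so Lemma
\ref{mgf} applies with $t=t_j$.

For $z\in D_J\setminus\{0\}$, let $j(z)$ be the least $j\in\{1,2,4,\dots,J\}$ with
$z\in D_j$. Define
\[
\mathcal B:=\big\{\omega\in\mathcal N:\ \xi_\omega(z)\le m+r_{j(z)}
\text{ for all }z\in D_J\setminus\{0\}\big\}.
\]
The upper bound follows at once from the next two lemmas.

\begin{lem}\label{screen}
$\e[X+1]\le\mu_m(\mathcal B)+C\exp(-\ell^{0.01})$.
\end{lem}

\begin{proof}
Let $\eta_1,\eta_2,\dots$ be independent with law $\nu$. By \eqref{palm} and the
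strong Markov property at each $\tau_m(x)$,
\[
\e[X+1]=\sum_\omega\mu_m(\omega)\,\p\Big(\exists\,i\in[0,K]\ \ \forall z\ne0:\
\xi_\omega(z)+\sum_{l\le i}N_z(\eta_l)\le m+i\Big).
\]
The probability vanishes unless $\max_z\xi_\omega(z)\le m+K$. By Lemma
\ref{balance}, the histories outside $\mathcal N$ contribute at most $e^{-b}$.

If $\omega\in\mathcal N\setminus\mathcal B$, fix one site
$z\in D_J\setminus\{0\}$ with $\xi_\omega(z)>m+r_j$, where $j=j(z)$. The event above
forces
\[
\max_{i\le K}\sum_{l\le i}\big(1-N_z(\eta_l)\big)>r_j .
\]
The summands are independent and centered. By Doob's inequality and Lemma
\ref{mgf}, this has probability at most
\[
\exp\big(-t_jr_j+CKt_j^2j\big)\le C\exp(-\ell^{0.01}).
\]
We conclude by using $\mu_m(\mathcal N)\le C$.
\end{proof}

\begin{lem}\label{boost}
$\mu_m(\mathcal B)\le1+\dfrac{\pi K}\ell\big(1+C\ell^{-1/200}\big)$.
\end{lem}

\begin{proof}
We apply Lemma \ref{insert} with $k=m$, $f=1$ and the following list:
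\begin{enumerate}
\item[(a)] $r_1$ two-step excursions in each of the four directions;
\item[(b)] $2r_j$ excursions of type $A_{j/2}$, for each $j\in\{2,4,\dots,J\}$;
\item[(c)] $K+1$ excursions of type $A_J$.
\end{enumerate}
The $r_j$ grow geometrically and $r_J=O(\ell^{0.65})$, so the list has length
$R=K+O(\ell^{0.65})$. In particular $K<R\le2K$.

\smallskip\noindent\emph{Step 1: the cost.} By \eqref{nuA},
\[
\sqrt b\,\sum_{i=1}^R\sqrt{\nu(B_i^{\rm c})}
\le C\sqrt b\,\Big(\ell^{0.01}\sqrt K\log\ell+\frac K{\sqrt J}\Big)
\le C\big(\ell^{0.645}\log\ell+K\ell^{-0.005}\big)\le CK\ell^{-0.005}.
\]
Together with \eqref{q} and \eqref{Gamma}, this gives
$\Gamma\le(\pi K/\ell)(1+C\ell^{-1/200})$. Since $K/\ell\le\ell^{-0.34}$, we obtain
\begin{equation}\label{cost}
\sum_{\omega\in\mathcal B}\mu_m(\omega)\,\p(\omega^+\text{ is leading})
\le e^\Gamma\le1+\frac{\pi K}\ell\big(1+C\ell^{-1/200}\big).
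\end{equation}

\smallskip\noindent\emph{Step 2: the center becomes the leader.} Let
$\omega\in\mathcal B$. If $\omega^+$ is not leading, then for some $z\ne0$,
\begin{equation}\label{fail}
\sum_{i=1}^R\big(N_z(\eta_i)-1\big)\ge m-\xi_\omega(z).
\end{equation}
For $z\notin D_J$ this is impossible, since the left side is $-R<-K$ and the right
side is at least $-K$.

Let $z\in D_J\setminus\{0\}$ and $j=j(z)$. If $j=1$, the excursions in (a)
contribute at most $-3r_1$ to the left side of \eqref{fail}. If $j\ge2$, then
$z\notin D_{j/2}$. The $2r_j$ excursions of type $A_{j/2}$ in (b) then contribute
exactly $-2r_j$, and those in (a) contribute a negative amount. In both cases,
\eqref{fail} requires the remaining excursions to contribute at least $r_j+u$, where
\[
u:=m+r_j-\xi_\omega(z)\ge0 .
\]
There are at most $2K$ remaining excursions. They are independent, and each has a
law of the form $\nu(\cdot\mid A_i)$. By Lemma \ref{mgf} and Markov's inequality,
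\eqref{fail} has probability at most
\[
\exp\big(CKt_j^2j-t_jr_j-t_ju\big)\le C\exp(-\ell^{0.01})\,e^{-u/K}
\le C\exp(-\ell^{0.01})\exp\Big(\frac{\xi_\omega(z)-m}K\Big).
\]
Summing over $z$ gives
$\p(\omega^+\text{ is not leading})\le C\exp(-\ell^{0.01})\Phi(\omega)$. By Lemma
\ref{Phi},
\[
\sum_{\omega\in\mathcal B}\mu_m(\omega)\,\p(\omega^+\text{ is not leading})
\le CK\exp(-\ell^{0.01}).
\]
Adding this to \eqref{cost} proves the lemma, and with it Proposition \ref{block}.
\end{proof}

\subsection{Proof of Theorems \ref{thm2} and \ref{thmP}}

Fix a large $m_0$ and let $m_{i+1}=m_i+K_i$. A subscript $i$ on $\ell,K,X,Y,Z,H$
means that the object is taken at $m=m_i$. Put
\[
\mathcal G_i=\F_{T_{m_i}},\qquad p_i=\e[Z_i\mid\mathcal G_i],\qquad
w_i=2(\ell_{i+1}-\ell_i),\qquad \varepsilon_i=w_i\ell_i^{-1/200}.
\]
Note that $Z_i$ is $\mathcal G_{i+1}$-measurable, and that
$w_i=(\pi K_i/\ell_i)(1+O(\ell_i^{-1}))\to0$.

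In each block, $X$, $Y$ and $Z$ lie between $1_{H\cap G}$ and $X$. By Proposition
\ref{block}, Lemma \ref{retire} and \eqref{H}, each of $X_i,Y_i,Z_i$ is therefore
within $C\varepsilon_i$ of $1_{H_i}$ in $L^1$. Conditioning on $\mathcal G_i$ and
using \eqref{H} once more, we get
\begin{equation}\label{L1}
\e|X_i-Z_i|+\e|Y_i-Z_i|+\e|p_i-w_i|\le C\varepsilon_i .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $a=1-1/250$. Comparison with an integral shows that
$\sum_i\varepsilon_i\ell_i^{-a}$ and $\sum_iw_i\ell_i^{-2a}$ are finite. By
\eqref{L1}, the series
\[
\sum_i\ell_i^{-a}\big(|X_i-Z_i|+|Y_i-Z_i|+|p_i-w_i|\big)
\]
converges almost surely. The martingale $\sum_i\ell_i^{-a}(Z_i-p_i)$ is bounded in
$L^2$, since $\e Z_i\le Cw_i$, so it also converges. We have
$\sum_{i<I}w_i=2\ell_I-2\ell_0$. Kronecker's lemma gives, almost surely,
\begin{equation}\label{sums}
\sum_{i<I}X_i=2\ell_I+o(\ell_I^a),\qquad\sum_{i<I}Y_i=2\ell_I+o(\ell_I^a).
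\end{equation}

Suppose that $m_I\le\xi^*(n)<m_{I+1}$. Different $Y_i$ count different sites. The
favorites of the $i$-th block include $L_{m_i}$, which for $i\ge1$ is also a
favorite of the previous block. So \eqref{sandwich} gives
\[
\sum_{i<I}Y_i\le\alpha(n)\le\#\bigcup_{m\le m_0}\V_m+\sum_{i\le I}X_i .
\]
The first term on the right is almost surely finite and does not depend on $n$. By
\eqref{clock}, $\ell_I=\log n+O((\log n)^{0.61})$. The theorem follows from
\eqref{sums}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
Let $f\ge0$ be continuous and supported in $[-M,M]$. Let $I_s$ be the interval of
indices $i$ for which $[\ell_i,\ell_{i+1}]$ meets $[s-M,s+M]$, and put
$f_i=f(\ell_i-s)$. As $s\to\infty$,
\[
\sum_{i\in I_s}w_i=O(1),\qquad\max_{i\in I_s}w_i\to0,\qquad
\sum_{i\in I_s}\varepsilon_i\to0 .
\]
By \eqref{L1}, with probability tending to one we have $Y_i=Z_i$ for all
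$i\in I_s$. Moreover $\sum_{i\in I_s}\e Z_i=O(1)$, and $f$ is uniformly continuous.
Hence
\[
\int f\,d\Pi_s-\sum_{i\in I_s}f_iZ_i\longrightarrow0\qquad\text{in probability}.
\]

Now set
\[
W_i=\prod_{k\in I_s,\ k<i}\frac{e^{-f_kZ_k}}{1-(1-e^{-f_k})w_k}.
\]
These variables are $\mathcal G_i$-measurable and are bounded by a constant $C_M$
that does not depend on $s$. For $i\in I_s$,
\[
\e[W_{i+1}\mid\mathcal G_i]=W_i\,\frac{1-(1-e^{-f_i})p_i}{1-(1-e^{-f_i})w_i}.
\]
By \eqref{L1}, $|\e W_{i+1}-\e W_i|\le CC_M\varepsilon_i$. The expectation of the
full product therefore tends to $1$. Consequently
\[
\lim_{s\to\infty}\e\exp\Big(-\int f\,d\Pi_s\Big)
=\lim_{s\to\infty}\prod_{i\in I_s}\big(1-(1-e^{-f_i})w_i\big)
=\exp\Big(-2\int_{\mathbb R}\big(1-e^{-f(u)}\big)\,du\Big).
\]
The right side is the Laplace functional of the Poisson process of intensity $2$.
\end{proof}

\end{document}
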